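\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem*{corintro}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\bD}{\mathbb D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\mathrm v}
\newcommand{\meas}{\mathfrak m}
\newcommand{\fb}{\mathrm b}
\newcommand{\di}{\mathop{}\!\mathrm d}
\newcommand{\tg}{\tilde g}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\CD}{CD}
\DeclareMathOperator{\RCD}{RCD}
\DeclareMathOperator{\BE}{BE}

\title[Kato limits and Ricci limits]{Kato limits with a synthetic lower Ricci bound are Ricci limits}
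\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a compact non-collapsed limit of closed $n$-manifolds whose Kato constants decay like a power of time satisfies the $\CD(K,\infty)$ condition if and only if it is a limit of closed $(n+2)$-manifolds with Ricci curvature at least $K-o(1)$. Nothing is assumed about its singularities. In particular, the best synthetic lower Ricci bound of a compact non-collapsed Ricci limit space is always reached by smooth approximations. We also obtain approximations with $L^p$ curvature bounds.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to decide when a Kato limit is a Ricci limit. For non-collapsed limits under a Kato bound of power type, we show in every dimension that the curvature--dimension condition is the only obstruction.

We first fix the setting. On a closed Riemannian manifold $(M^n,g)$, let $\Ric_-$ be the smallest non-negative function such that $\Ric\ge-\Ric_-g$. We write $\Delta=\operatorname{div}\nabla$ and $P_t=e^{t\Delta}$. The Kato constant is
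\[
\mathrm k_t(M,g)=\sup_{x\in M}\int_0^tP_\tau\Ric_-(x)\di\tau .
\]
We consider closed connected manifolds $(M_\ell^n,g_\ell)$, $n\ge2$, which converge to a metric space $(X,d)$ in the Gromov--Hausdorff sense and satisfy
\begin{equation}\label{H}\tag{H}
\operatorname{diam}M_\ell\le D,\qquad \vol_{g_\ell}(M_\ell)\ge v,\qquad
\mathrm k_t(M_\ell,g_\ell)\le\Lambda t^{\alpha}\quad\text{for }t\in(0,1],
\end{equation}
for some positive constants $D,v,\Lambda,\alpha$. A lower Ricci bound gives the last inequality with $\alpha=1$. A small $L^p$ bound in the sense of Petersen and Wei gives it with $\alpha=1-\frac n{2p}$, see \cite[Lemma 4.2]{CMT4}.

The space $X$ is a non-collapsed strong Kato limit. G.~Carron, I.~Mondello and D.~Tewodrose extended the Cheeger--Colding theory to such spaces in \cite{CMT1,CMT2}. In particular, the volume measures converge to the Hausdorff measure $\cH^n$. They showed in \cite{CMT3} that $X$ is bi-Lipschitz equivalent to an $\RCD$ space. In \cite{CMT4} they asked how Kato limits differ from Ricci limits, from $\RCD$ spaces and from limits under $L^p$ bounds. They constructed two surfaces, both limits with $\alpha=1/2$. The first satisfies no $\CD(K,\infty)$ condition, and so is not a Ricci limit. The second is not a limit of surfaces with a small $L^p$ bound.

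This raises the converse question. Suppose that $X$ does satisfy $\CD(K,\infty)$. Can the sequence be replaced by one with a pointwise lower Ricci bound, and can this bound be taken close to $K$? The second part is already a question about Ricci limits, since a limit may be much more positively curved than the manifolds converging to it. Both parts are cases of the open problem of approximating $\RCD$ spaces by smooth manifolds. Collapsing has to be allowed in that problem: the spherical suspension of $\R P^2$ is not a non-collapsed Ricci limit, by \cite{Simon}.

Our main result answers both parts. For a weighted manifold $(M^n,g,e^{-\Phi}\vol_g)$ and $q>0$, set $\Ric_{n+q}=\Ric+\Hess\Phi-\frac1q\,d\Phi\otimes d\Phi$.

\begin{theo}\label{thA}
Assume \eqref{H} and let $K\in\R$. The following are equivalent.
\begin{enumerate}[(i)]
\item The space $(X,d,\cH^n)$ satisfies $\CD(K,\infty)$.
\item There are numbers $q_\ell\to0$ and smooth weighted Riemannian structures on $M_\ell$, with $\Ric_{n+q_\ell}\ge K-o(1)$, which converge to $(X,d,\cH^n)$.
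\item There are smooth Riemannian metrics on $M_\ell\times\bS^2$, with $\Ric\ge K-o(1)$, which converge to $(X,d,\cH^n)$ once their volume measures are normalised.
\end{enumerate}
Convergence is meant in the measured Gromov--Hausdorff sense.
\end{theo}

To our knowledge this is new even when $\Ric_{g_\ell}\ge-1$. Since the underlying manifolds are kept, positive curvature of the limit has consequences for the sequence.

\begin{corintro}
Assume \eqref{H} and that $(X,d,\cH^n)$ satisfies $\CD(K,\infty)$ with $K>0$. For $\ell$ large, $M_\ell$ carries a metric of positive scalar curvature and $M_\ell\times\bS^2$ carries a metric of positive Ricci curvature.
\end{corintro}

Our second result concerns integral bounds. Let $\Gamma$ be the carr\'e du champ of $X$ and let $\kappa\in L^1(X)$. We say that $X$ satisfies $\BE(\kappa)$ if
\begin{equation}\label{BE}
\int_X\Big(\tfrac12\Gamma(f)\Delta\psi-\psi\,\Gamma(f,\Delta f)\Big)\di\cH^n\ge\int_X\kappa\,\psi\,\Gamma(f)\di\cH^n
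\end{equation}
for all Lipschitz functions $f$ and $\psi\ge0$ in the domain of $\Delta$ with $\Delta f\in H^1$ and $\Delta\psi\in L^\infty$.

\begin{theo}\label{thB}
Assume \eqref{H} and that $X$ satisfies $\BE(\kappa)$ for a non-positive $\kappa\in L^p(X)$, where $\frac{n+2}2<p<\infty$. Then $(X,d,\cH^n)$ is a limit of smooth Riemannian metrics on $M_\ell\times\bS^2$, with normalised volume measures, such that
\[
\limsup_{\ell\to\infty}\fint_{M_\ell\times\bS^2}\Ric_-^p\le\fint_X|\kappa|^p\di\cH^n .
\]
\end{theo}

The closest earlier results are of two kinds. In \cite{CMT3}, a Kato bound is turned into a weighted lower Ricci bound by a time change, using a formula of K.-T.~Sturm \cite{Sturm2}. We use the same device at the end of our proof. On its own it changes the limit space, and it cannot detect $K$. On the other hand, when $X$ is a manifold with a sufficiently regular metric tensor, synthetic bounds can be studied by mollifying this tensor in charts, see \cite{KOV,MR}. Our $X$ need not be a manifold, and its singular set may be dense. We also mention that (i) implies $\RCD(K,n)$ by a recent theorem of C.~Brena and L.~Gennaioli \cite{BG}, which we do not use.

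The main step is Theorem \ref{th:smooth}. We mollify $g_\ell$ in harmonic charts near a compact set which carries almost all of the measure $(1+\Ric_-)\vol_{g_\ell}$, and we keep $g_\ell$ elsewhere. The mollified metric sees the curvature of $X$ rather than that of $g_\ell$. The difficulty lies in the transition between the two regions. It runs through an unbounded number of scales, at which the charts may degenerate. We place the transition one scale at a time, where the curvature has little mass. The total error is then small as a quadratic form, which is enough for a time change. Removing a smoothing error by a conformal factor is a familiar idea for scalar curvature \cite{Miao}, and our choice of the transition is in the spirit of the thin boundaries of \cite{DM}.

Three questions remain open. We do not treat general strong Kato bounds: the power in \eqref{H} is essential in Step~1 of the proof of Theorem \ref{th:smooth}. We do not know whether the factor $\bS^2$ can be omitted. Finally, we do not approximate $\RCD$ spaces which are not given as Kato limits.

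Section \ref{sec:local} contains the local estimates. Section \ref{sec:global} is devoted to Theorem \ref{th:smooth}. Theorem \ref{thA} and its corollary are proved in Section \ref{sec:A}, and Theorem \ref{thB} in Section \ref{sec:B}.

\section{Mollification in harmonic charts}\label{sec:local}

From now on we assume \eqref{H}. We may suppose that $\alpha\le1/2$, and we set $\beta=2\alpha$. The letter $C$ stands for constants depending only on $n,D,v,\Lambda,\alpha$, and later on $K$ or $p$. Any further dependence is indicated. We often write $(M,g)$ for $(M_\ell,g_\ell)$. The open $t$-neighbourhood of a set $E$ is $N(E,t)$, and $\bD_t\subset\R^n$ is the ball of radius $t$ about $0$.

\subsection{Analytic estimates}
We use the following results of \cite{Carron,CMT1}; see also \cite[Section 2]{CMT2}. Uniformly in $\ell$, balls of radius $r\le 2D$ have volume comparable to $r^n$, small balls satisfy the $L^2$ Poincar\'e inequality, and the heat kernel has two-sided Gaussian bounds for small times. The Dirichlet energies Mosco converge to the Cheeger energy of $(X,d,\cH^n)$, which is quadratic. Sequences bounded in $H^1(M_\ell)$ are precompact in $L^2$.

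Set $\cR=(1-\Delta)^{-1}$. The heat kernel bounds give, for all $f$ and all $W\ge0$,
\begin{gather}
\|f\|_{L^{2+4/n}}\le C\|f\|_{H^1},\label{sob}\\
\int_{B(x,r)}(1+\Ric_-)\di\vol_g\le Cr^{n-2+\beta},\label{morrey}\\
\cR W(x)\le C\int_0^{2D}r^{1-n}\int_{B(x,r)}W\di\vol_g\di r.\label{green}
\end{gather}
Semigroup domination for $1$-forms, the Cauchy--Schwarz inequality in the Feynman--Kac formula and Khasminskii's lemma (see \cite{Guneysu}) give, for small $t$,
\begin{equation}\label{grad}
|dP_tf|^2\le(1-2\Lambda t^\alpha)^{-1}P_t|df|^2 .
\end{equation}

For a bounded function $V\ge0$, let $\fb(V)$ be the least constant such that
\[
\int_MVf^2\di\vol_g\le\fb(V)\int_M(|df|^2+f^2)\di\vol_g\qquad\text{for all }f\in H^1(M).
\]
This quantity is monotone and subadditive in $V$. We estimate it by the classical Schur test.

\begin{lem}\label{lem:schur}
If $W\ge0$ is bounded and non-zero, and $V\,\cR W\le\eta W$, then $\fb(V)\le\eta$. In particular, if $\int_{B(x,r)}V\le\min\{Ar^{n-2+\beta},a\}$ for all balls, then $\fb(V)\to0$ as $a\to0$ with $A$ fixed, uniformly in $\ell$.
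\end{lem}

\begin{proof}
The function $F=\cR W$ is positive. Testing $(1-\Delta)F=W$ against $f^2/F$ gives $\int f^2W/F\le\int(|df|^2+f^2)$. For the second claim, take $W=V$ and use \eqref{green}.
\end{proof}

\subsection{Harmonic charts}
For a harmonic map $u$ with values in $\R^n$, let $G=(\langle du^a,du^b\rangle)$ be its Gram matrix and set $\bar G_{x,r}=\fint_{B(x,r)}G$. The \emph{picture at $(x,r)$} consists of the metric $r^{-2}g$ and the harmonic map
\[
y=r^{-1}\bar G_{x,r}^{-1/2}\,(u-u(x)).
\]
When we work in a picture, all geometric quantities refer to $r^{-2}g$, and $G=I+h$ denotes the Gram matrix of $y$.

A point of $X$ is regular if it has $\R^n$ as a tangent cone. The other points form a set of Hausdorff dimension at most $n-2$ \cite[Appendix]{CMT2}. The next statement combines Theorem 1.3, Propositions 3.9 and 3.10, and Theorem 5.14 of \cite{CMT2}. The last of these is the Kato version of the transformation theorem of \cite{CJN}.

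\begin{prop}\label{prop:chart}
Let $o\in X$ be regular, let $o_\ell\to o$ and let $\delta>0$. There is $R\in(0,1)$ such that, for $\ell$ large, there is a harmonic map $u\colon B(o_\ell,300R)\to\R^n$ with $|du|\le2$ and the following property. For all $x\in B(o_\ell,10R)$ and $r\le R$, the matrix $\bar G_{x,r}$ is invertible, $\bar G_{x,R}\ge I/2$, and on the ball of radius $200$ in the picture at $(x,r)$,
\begin{equation}\label{chart}
|dy|\le3,\qquad\int|h|^2\di\vol\le\delta^2,\qquad\big||y(z)-y(z')|-d(z,z')\big|\le\delta .
\end{equation}
\end{prop}

We always take $\delta$ small. The last inequality, used at every scale, shows that $u$ is injective on $B(o_\ell,10R)$. The second one and elliptic estimates as $r\to0$ show that $du$ is invertible there. So $u$ is a smooth chart, and $G$ is the inverse of the metric tensor in this chart. There is no uniform lower bound on $G$.

In the rest of this section, $x\in B(o_\ell,3R)$ and $r\le R/100$, and we work in the picture at $(x,r)$. Let $B$ be the ball of radius $100$ about $x$. Its image contains $\bD_{99}$, and we identify points with their coordinates $y$. Define
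\begin{gather*}
\omega=\int_B|h|^2\di\vol,\qquad
\omega'=\min_{A\text{ affine}}\int_B|h-A(y)|^2\di\vol,\qquad
\eps=\sqrt{\omega\omega'}+\omega^{3/2},\\
\theta=r^2+\int_B\big(|\Hess y|^2+|\Delta h|+\Ric_-\big)\di\vol .
\end{gather*}
We write $\omega(x,r)$, and so on, when the picture has to be specified. We have
\begin{equation}\label{small}
\omega'\le\eps\le2\omega\le C\theta\le C(\delta+r^\beta).
\end{equation}
Here $\omega\le C\theta$ is the Poincar\'e inequality. For the last bound, Bochner's formula gives the matrix inequality
\[
\tfrac12\Delta h+\Ric_-G\ge\big(\langle\Hess y^a,\Hess y^b\rangle\big)\ge0 .
\]
Integrate its trace against $\psi(y)$, where $\psi\in C_c^\infty(\bD_{150})$ is non-negative and equal to $1$ on $\bD_{101}$. Since $\Delta\psi(y)=G^{ab}\psi_{ab}$ is bounded, \eqref{chart} and \eqref{morrey} give the claim.

If $B(x',\tau r)\subset B(x,100r)$ and $\tau\le1$, the mean $\bar h$ of $h$ on the smaller ball satisfies
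\begin{equation}\label{slow}
|\bar h|\le C\tau^{-n/2}\sqrt\omega\le C\tau^{-n/2}\delta .
\end{equation}
The coordinates of the pictures at $(x,r)$ and $(x',\tau r)$ differ by a similarity and by the linear map $(I+\bar h)^{-1/2}$. Iterating with $\tau=1/2$ gives, for $\delta$ small and for the Gram matrix of $u$,
\begin{equation}\label{growth}
\bar G_{x,r}\ge C^{-1}(r/R)^{\beta/4}I .
\end{equation}

\subsection{The curvature of a mollified metric}
Let $m=(\det G)^{-1/2}$, so that $\di\vol=m\di y$. Note that $\di y\le C\di\vol$, whereas $m$ may be very large. Fix a radial function $\varphi\in C_c^\infty(\bD_1)$ with $\varphi\ge0$ and $\int\varphi=1$. On $\bD_{10}$, define
\[
\langle F\rangle=\varphi*(mF),\qquad\rho=\langle1\rangle,\qquad G^{x,r}=\langle G\rangle/\rho .
\]
We regard $G^{x,r}$ as the inverse of a new metric tensor. Below, $O(\cdot)$ refers to the norm of $C^2(\bD_{10})$ unless stated otherwise. We have $\langle F\rangle=O(\int_B|F|\di\vol)$ and $\langle F/m\rangle=\varphi*F$. Since $|1-1/m|\le C|h|$, it follows that
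\begin{equation}\label{first}
\langle F\rangle=\varphi*F+O(\sqrt\omega\sup|F|),\qquad\rho=1+O(\sqrt\omega),\qquad G^{x,r}=I+O(\sqrt\omega).
\end{equation}

\begin{lem}\label{lem:jensen}
Let $\Psi$ be a fixed bounded function on the set of matrices $0\le G\le9I$, smooth near $I$.
\begin{enumerate}[(1)]
\item On $\bD_{99}$, the function $m\Psi(G)$ is the sum of an affine function with gradient at most $C\sqrt\omega$ and of a function with $L^1(\di y)$ norm at most $C(\sqrt{\omega'}+\omega)$.
\item There is a constant $c$ with $|c|\le C\omega$ such that $\langle\Psi(G)\rangle-\rho\,\Psi(G^{x,r})=c+O(\eps)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $A$ realise $\omega'$ and write $h=A+e$. Since $\di y\le C\di\vol$, the coefficients of $A$ are bounded by $C\sqrt\omega$. In particular $e$ is bounded.

For a suitable linear map $\lambda$, we have $|\Psi(G)-m^{-1}(\Psi(I)+\lambda(h))|\le C|h|^2$. Multiplying by $m$ gives (1), with the affine function $\Psi(I)+\lambda(A)$.

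For (2), expand $\Psi(I+h)=\Psi_0+\Psi_1(h)+\Psi_2(h,h)$ up to an error bounded by $C|h|^3$. We have
\[
\int_B|h|^3\di\vol\le C(\omega^{3/2}+\omega'),\qquad\int_B|\Psi_2(h,h)-\Psi_2(A,A)|\di\vol\le C\sqrt{\omega\omega'} .
\]
With \eqref{first}, this gives
\[
\langle\Psi(G)\rangle=\rho\Psi_0+\Psi_1(\langle h\rangle)+\varphi*\Psi_2(A,A)+O(\eps).
\]
Moreover $G^{x,r}-I=\langle h\rangle/\rho=A+O(\sqrt{\omega'}+\omega)$, so that
\[
\rho\,\Psi(G^{x,r})=\rho\Psi_0+\Psi_1(\langle h\rangle)+\Psi_2(A,A)+O(\eps).
\]
Finally, $P=\Psi_2(A,A)$ is a quadratic polynomial and $\varphi$ is even, so $\varphi*P-P$ is constant.
\end{proof}

Write $\Gamma_2(f)=\frac12\Delta|df|^2-\langle df,d\Delta f\rangle$. The next estimate is a commutator lemma in the spirit of \cite{DL}. Its error is $\eps$, and not merely $\omega$.

\begin{prop}\label{prop:curv}
Let $\xi$ be a unit covector for $G^{x,r}$ at $y=0$. There is a quadratic polynomial $f(y)$, with $f(0)=0$, $df(0)=\xi$ and $|\partial^2f|\le C\sqrt\omega$, such that
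\[
\Big|\Ric_{G^{x,r}}(\xi,\xi)-\frac1{\rho(0)}\int_B\varphi\,\Gamma_2(f)\di\vol\Big|\le C\eps .
\]
Here $\Gamma_2$ is that of the original metric. In particular, $\Ric_{G^{x,r}}\ge-C\theta$ at $y=0$.
\end{prop}

\begin{proof}
The coordinates are harmonic, so $\partial_a(mG^{ab})=0$. After convolution, $\partial_a(\rho\,(G^{x,r})^{ab})=0$. The coordinates are therefore also harmonic on the weighted manifold $(G^{x,r},\rho\di y)$. Let $\Gamma_2'$ be the $\Gamma_2$ operator of this weighted manifold. By Lemma \ref{lem:jensen}(2) with $\Psi=\sqrt{\det}$, its density with respect to its Riemannian volume is
\[
\rho\sqrt{\det G^{x,r}}=1-c+O(\eps).
\]
Choose $f$ so that its Hessian for $G^{x,r}$ vanishes at $0$. Then $|\partial^2f|\le C\sqrt\omega$ by \eqref{first}, and the weighted Bochner formula gives
\begin{equation}\label{g2}
|\Gamma_2'(f)(0)-\Ric_{G^{x,r}}(\xi,\xi)|\le C\eps .
\end{equation}

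For a tensor $S=(S^{abcd})$, set
\[
\cD S=\tfrac12\partial_c\partial_d(f_af_bS^{abcd})-\partial_b(f_af_{cd}S^{abcd})+f_{ab}f_{cd}S^{abcd}.
\]
For every test function $\psi$,
\begin{equation}\label{weak}
\int\psi\,\Gamma_2(f)\di\vol=\int\Big(\tfrac12|df|^2\Delta\psi+\Delta f\,\langle df,d\psi\rangle+\psi(\Delta f)^2\Big)\di\vol ,
\end{equation}
and $\Delta=G^{ab}\partial_a\partial_b$. The same holds on the weighted manifold. Hence
\[
m\,\Gamma_2(f)=\cD S,\qquad\rho\,\Gamma_2'(f)=\cD S',
\]
where $S=m\,G\otimes G$ and $S'=\rho\,G^{x,r}\otimes G^{x,r}$.

Write $\cD=c_2\partial^2+c_1\partial+c_0$. The coefficients are polynomials, $c_0$ is constant, and
\[
c_2-c_2(0)=O(\sqrt\omega),\qquad c_1=O(\sqrt\omega),\qquad c_1-c_1(0)=O(\omega),\qquad c_0=O(\omega).
\]
Lemma \ref{lem:jensen}(2) gives $|\cD S'(0)-\cD(\varphi*S)(0)|\le C\eps$. Furthermore,
\[
(\varphi*\cD S)(0)-\cD(\varphi*S)(0)=\int\varphi\,\big[(c_2-c_2(0))\partial^2S+(c_1-c_1(0))\partial S\big]\di y .
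\]
Split $S$ as in Lemma \ref{lem:jensen}(1). The affine part contributes at most $C\omega^{3/2}$. After integration by parts, the other part contributes at most $C\sqrt\omega(\sqrt{\omega'}+\omega)$. Together with \eqref{g2}, this proves the estimate. The last assertion follows from $\Gamma_2(f)\ge-\Ric_-|df|^2$ and \eqref{small}.
\end{proof}

\subsection{Changing the centre and the scale}
Let $d_g(x,x')\le5r$ and $\tau\in(0,1]$. We read the tensor $G^{x',\tau r}$ in the picture at $(x,r)$. It equals $\varphi'*(mG)/\varphi'*m$, where
\[
\varphi'(y)=\det T\cdot\varphi_\tau(Ty),\qquad\varphi_\tau(y)=\tau^{-n}\varphi(y/\tau),\qquad T=(I+\bar h)^{-1/2}.
\]
If $\omega$ is small in terms of $\tau$, this formula makes sense on $\bD_{10}$, and \eqref{slow} gives
\begin{equation}\label{kernel}
\|\varphi'-\varphi_\tau\|_{C^2}\le C(\tau)\sqrt\omega .
\end{equation}

\begin{lem}\label{lem:compare}
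If $\omega$ is small in terms of $\tau$, then $\|G^{x',\tau r}-G^{x,r}\|_{C^2(\bD_{10})}\le C(\tau)\theta$. For $\tau=1$, the bound can be replaced by $C\eps$.
\end{lem}

\begin{proof}
Let first $\tau=1$. The kernel $\varphi'-\varphi$ is even and has integral zero, so it annihilates affine functions. By \eqref{kernel} and Lemma \ref{lem:jensen}(1), its convolutions with $m$ and with $mG$ are $O(\eps)$.

For general $\tau$, the difference equals $(\varphi_\tau-\varphi)*(mh)$ up to an error $C(\tau)\omega$. The kernel $\varphi_\tau-\varphi$ is radial with integral zero. It is thus the Euclidean Laplacian of some $\zeta\in C_c^\infty(\bD_1)$. Using $\Delta=(I+h)^{ab}\partial_a\partial_b$ and integrating by parts, we find
\[
(\varphi_\tau-\varphi)*(mh)(z)=\int_B\zeta(z-y)\,\Delta h\di\vol-\int_B\zeta_{ab}(z-y)\,h^{ab}\,h\di\vol .
\]
Both terms are bounded in $C^2$ by $C(\tau)\theta$.
\end{proof}

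As a consequence, $G$ is close to an affine function on most smaller balls.

\begin{lem}\label{lem:flat}
Let $\sigma\in(0,10^{-2})$. If $\omega(x,r)$ is small in terms of $\sigma$, then
\[
\fint_{B(x,r)}\omega'(z,\sigma r)\di\vol_g(z)\le C\sigma^4\theta(x,r)+C(\sigma)\theta(x,r)^2 .
\]
\end{lem}

\begin{proof}
Set $\tau=\sigma^2$ and work in the picture at $(x,r)$. By \eqref{slow}, the linear maps $(I+\bar h)^{-1/2}$ attached to the scales $\sigma$ and $\tau$ are close to $I$. Write
\[
G=G^{x,r}+(G^{x,\tau r}-G^{x,r})+(G-G^{x,\tau r}).
\]
On a ball of radius $100\sigma$, the first term is within $C\sigma^2\sqrt\omega$ of an affine function, by \eqref{first}. The second is bounded by $C(\sigma)\theta$. By \eqref{chart} at scale $\tau$, the value $G^{x,\tau r}(z)$ is a mean of $G$ over $B(z,2\tau)$, with a density at most $C\tau^{-n}$ with respect to $\vol$. The Poincar\'e inequality then gives
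\[
\int_{B(x,3)}|G-G^{x,\tau r}|^2\di\vol\le C\tau^2\int_B|dG|^2\di\vol\le C\sigma^4\theta .
\]
Adding the three contributions and using Fubini's theorem proves the lemma.
\end{proof}

\section{Smoothing with a small error}\label{sec:global}

In this section $\kappa$ is either a constant $K$, or a non-positive function in $L^p(X)$ with $p>\frac{n+2}2$.

\begin{thm}\label{th:smooth}
Assume that $X$ satisfies $\BE(\kappa)$. Along a subsequence, there are smooth metrics $\tg_\ell$ on $M_\ell$, smooth functions $\kappa_\ell$ and $V_\ell\ge0$, and numbers $\eta_\ell\to0$ with the following properties.
\begin{enumerate}[(a)]
\item $\Ric_{\tg_\ell}\ge\kappa_\ell-V_\ell$, and $\int V_\ell f^2\di\vol_{\tg_\ell}\le\eta_\ell\|f\|^2_{H^1(\tg_\ell)}$ for all $f$. If $\kappa=K$, then $\kappa_\ell=K$. Otherwise $\kappa_\ell\le0$ and $\limsup\|\kappa_\ell\|_{L^p(\tg_\ell)}\le\|\kappa\|_{L^p}$.
\item The Sobolev inequality \eqref{sob} holds for $\tg_\ell$, uniformly in $\ell$.
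\item $d_{g_\ell}\le(1+\eta_\ell)d_{\tg_\ell}+\eta_\ell$, and $\vol_{\tg_\ell}-\vol_{g_\ell}\to0$ in total variation.
\item Let $f_\ell$ be Lipschitz functions with $(|df_\ell|_{\tg_\ell}-1)_+\to0$ in $L^2(\tg_\ell)$. Then there are functions $F_\ell$, which are $(1+o(1))$-Lipschitz for $g_\ell$, such that $f_\ell-F_\ell\to0$ in $L^2(\tg_\ell)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $N_0$ bound the multiplicity of any family of balls $B(z,41r)$ with $r$-separated centres, and set $L=1000N_0$. This is one of the constants $C$. We shall choose, in this order, a small number $\delta$, a compact set $Z\subset X$, a small scale $s$, a large index $\ell$ and a large integer $J$. Constants $C_Z$ may depend on the choices made before $s$. In Steps 1 to 6, $o(1)$ denotes a quantity which tends to zero when first $J\to\infty$, then $\ell\to\infty$, and then $s\to0$. We assume $s^\beta\le\delta$. Balls and neighbourhoods are taken for $g$.

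\medskip
\textbf{Step 1.} We choose the set near which the metric is mollified.

Let $\mu$ be a weak limit of $(1+\Ric_-)\vol_{g_\ell}$. By \eqref{morrey}, it vanishes on $\cH^{n-2+\beta}$-null sets, and in particular on the singular set. Hence finitely many balls $B(o^a,R^a)$ given by Proposition \ref{prop:chart} cover $X$ up to a set of $\mu$-measure $\delta/2$. For each of the corresponding charts, consider on $B(o^a_\ell,3R^a)$ the measure
\[
\nu_\ell^a=\big(1+\Ric_-+|\Hess u|^2+|\Delta G|\big)\vol_g .
\]
By \eqref{small}, its mass is bounded in $\ell$. Let $\nu_\infty^a$ be a weak limit. By the $5r$-covering lemma, the points $z$ with $\sup_rr^{2-n-\beta}\nu_\infty^a(B(z,r))=\infty$ form an $\cH^{n-2+\beta}$-null set. So there are disjoint compact sets $Z^a\subset B(o^a,R^a)$, with union $Z$, such that
\begin{equation}\label{Z}
\mu(X\setminus Z)\le\delta,\qquad\nu_\infty^a(B(z,r))\le C_Zr^{n-2+\beta}\quad\text{for }z\in Z^a,\ r>0 .
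\end{equation}
Choose compact sets $Z_\ell^a\subset M_\ell$ converging to $Z^a$, with union $Z_\ell$. The metric will only be changed in $N(Z_\ell,500s)$. For $s$ small the pieces of this set are far apart, and on each piece we use its own chart. We therefore drop the index $a$, and write $\nu$ for $\nu_\ell^a$.

For $\ell$ large, $x\in N(Z_\ell,1000s)$ and $r\ge s$, we claim that
\begin{equation}\label{good}
\nu(B(x,r))\le C_Zr^{n-2+\beta},\qquad\text{and}\qquad\bar G_{x,r}\ge C_Z^{-1}I\quad\text{if }r\le R/100 .
\end{equation}
The first bound follows from \eqref{Z} by weak convergence. With the Poincar\'e inequality and a dyadic sum, it gives $|\bar G_{x,r}-\bar G_{x,r_*}|\le C_Zr_*^{\beta/2}$ for $s\le r\le r_*$. By \eqref{growth} we can fix $r_*$, independent of $s$ and $\ell$, so that this is at most half the least eigenvalue of $\bar G_{x,r_*}$. The second bound follows. In particular, for these $x$ and $r$,
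\begin{equation}\label{thetaZ}
\theta(x,r)\le C_Zr^{2-n}\nu(B(x,100r))\le C_Zr^\beta .
\end{equation}

If $\kappa=K$, set $\bar\kappa=\kappa_\ell=K$. Otherwise choose, before $s$, a continuous $\bar\kappa\le0$ with $\|\kappa-\bar\kappa\|_{L^p}\le\delta$, and smooth functions $\kappa_\ell\le0$ on $M_\ell$ converging uniformly to $\bar\kappa$.

\medskip
\textbf{Step 2.} We construct the transition layers.

Let $r_j=L^{-j}s$. Let $\nu_j$ be the measure whose density at $x$ is
\[
1+\Ric_-+|T\Hess u|^2+|T(\Delta G)T|,\qquad T=\bar G_{x,r_j}^{-1/2}.
\]
By \eqref{slow} and \eqref{small}, for $\delta$ small,
\begin{equation}\label{nuj}
\nu_{j+1}\le2\nu_j,\qquad\theta(x,r_j)\le Cr_j^{2-n}\nu_j(B(x,100r_j))\le C\delta .
\end{equation}

We define open sets $\Omega_j$ by induction, starting with $\Omega_0=N(Z_\ell,300s)$. We set $\Omega_j=\emptyset$ for $j<0$, and for $j\ge0$,
\[
\Sigma_j=N(\partial\Omega_j,200r_j),\qquad A_j=\Omega_{j+1}\setminus\Omega_j .
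\]
Given $\Omega_j$, take a maximal $r_j$-separated subset of $\partial\Omega_j$. For each point $z$ of it, averaging provides a radius $t_z\in[30r_j,40r_j]$ such that the shell
\[
S_z=\{|d(z,\cdot)-t_z|<200r_{j+1}\}
\]
satisfies $\nu_j(S_z)\le\frac{40}L\,\nu_j(B(z,41r_j))$. Let $\Omega_{j+1}=\Omega_j\cup\bigcup_zB(z,t_z)$. Then
\begin{equation}\label{nested}
N(\Omega_j,29r_j)\subset\Omega_{j+1}\subset N(\Omega_j,40r_j).
\end{equation}
The shells cover $\Sigma_{j+1}$, and $S_z\subset B(z,41r_j)\subset\Sigma_j$. By the choice of $L$, every Borel set $E$ satisfies
\[
\nu_{j+1}(\Sigma_{j+1}\cap E)\le\tfrac14\,\nu_j\big(\Sigma_j\cap N(E,82r_j)\big).
\]
By iteration,
\begin{equation}\label{decay}
\nu_i(\Sigma_i\cap E)\le4^{j-i}\,\nu_j\big(\Sigma_j\cap N(E,100r_j)\big)\qquad\text{for }i\ge j .
\end{equation}
On $\Sigma_0$ we have $100s\le d(\cdot,Z_\ell)\le500s$, and $\nu_0\le C_Z\nu$ by \eqref{good}. The sets $\{0<d(\cdot,Z)\le500s\}$ decrease to the empty set as $s\to0$. Therefore
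\begin{equation}\label{top}
\vol_g(\Sigma_0)\le\nu_0(\Sigma_0)=o(1).
\end{equation}

\medskip
\textbf{Step 3.} We define the metric.

For each $j$, take a maximal $r_j$-separated subset of $N(Z_\ell,1000s)$. To each of its points $z$, attach the function $\psi(y)$ of the picture at $(z,r_j)$. Here $\psi\in C_c^\infty(\bD_3)$ is a fixed non-negative function equal to $1$ on $\bD_2$. Dividing by the sum gives a partition of unity $\{\psi_{j,z}\}$ on $N(Z_\ell,900s)$. The function $\psi_{j,z}$ is supported in $B(z,4r_j)$. By \eqref{slow}, it is bounded in $C^2$ in every nearby picture of scale $r_j$. For $0\le j\le J$, set
\[
G_j=\sum_z\psi_{j,z}\,G^{z,r_j},\qquad\chi_j=\sum_{d(z,\Omega_j)<4r_j}\psi_{j,z},
\]
and let $G_{J+1}=G$. The function $\chi_j$ equals $1$ on $\Omega_j$ and is supported in $N(\Omega_j,8r_j)$. Let $\tg$ be the smooth metric on $M$ whose inverse is
\[
\tilde G=G+\sum_{j=0}^J\chi_j\,(G_j-G_{j+1}).
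\]
Thus $\tilde G=G_0$ on $\Omega_0$, $\tilde G=\chi_jG_j+(1-\chi_j)G_{j+1}$ near each point of $A_j$ for $j\le J$, and $\tg=g$ outside $\Omega_{J+1}$. Define the local scale by $r(x)=r_j$ on $A_j$ and $r(x)=s$ on $\Omega_0$.

For fixed $\ell$, the chart is smooth and non-degenerate, and the kernels are even. Hence $G^{z,r}-G$ is of order $r^2$ in $C^2$, in the chart $u$. Derivatives of order $k\le2$ of the cut-off functions of level $J$ are of order $r_J^{-k}$. So $\Ric_{\tg}$ is bounded on $A_J$ independently of $J$. For $J$ large, it also follows that $g$ and $\tg$ are $(1+\delta)$-bi-Lipschitz equivalent outside $\Omega_{J-3}$, and that $|h|\le\delta$ pointwise in pictures of scale at most $r_{J-3}$.

Combining this with \eqref{first} and \eqref{slow}, we get for $x'\in\Omega_{J+1}$,
\begin{equation}\label{euclid}
|\tilde G(x')-I|\le C\delta\quad\text{in the picture at }(x,r),
\end{equation}
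whenever $d(x,x')\le100r$ and $L^{-2}\le r(x')/r\le L^2$. In particular $\vol_{\tg}\le C\vol_g$.

\medskip
\textbf{Step 4.} We estimate the curvature on $\Omega_0$.

For $x\in M_\ell$, let $\bar x\in X$ be its image under a measurable Gromov--Hausdorff approximation. On $\Omega_0$, set
\[
V_*(x)=s^{-2}\eps(x,s),\qquad V_\kappa(x)=s^{-n}\int_{B(\bar x,3s)}|\kappa-\bar\kappa|\di\cH^n ,
\]
and extend both functions by zero. We claim that
\begin{equation}\label{inside}
\Ric_{\tg}\ge\kappa_\ell-CV_*-CV_\kappa-o(1)\qquad\text{on }\Omega_0 .
\end{equation}

Work in the picture at $(x,s)$. By Lemma \ref{lem:compare} with $\tau=1$, the $2$-jets of $\tilde G$ and $G^{x,s}$ at $0$ differ by at most $C\eps$. For the polynomial $f$ of Proposition \ref{prop:curv}, we have $|df|\le C$ and
\[
\int\varphi\,\big||df|^2-1\big|\di\vol\le C\sqrt\omega\le C_Zs^{\beta/2}.
\]
Since $\bar\kappa$ is continuous, \eqref{inside} follows once we show that, for fixed $s$,
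\begin{equation}\label{limit}
\liminf_{\ell\to\infty}\ \inf_{x,f}\Big[\int\varphi\,\big(\Gamma_2(f)-s^2\kappa_\ell|df|^2\big)\di\vol+Cs^2V_\kappa(x)\Big]\ge0 .
\end{equation}

To prove this, take any sequence of points $x_\ell$, with coordinates $y_\ell$. Let $P_\ell$ be a bounded sequence in $C^3$, with supports in $\bD_{50}$, and extend $P_\ell(y_\ell)$ by zero to $M_\ell$. These functions are uniformly Lipschitz. Their Laplacians $G^{ab}(P_\ell)_{ab}$ are bounded in $L^\infty$ and, by \eqref{small}, in $H^1$. Along a subsequence, the functions converge uniformly and their Laplacians converge in $L^2$. By Mosco convergence, the limit of the Laplacians is the Laplacian of the limit, and it lies in $L^\infty\cap H^1$. A product of two such functions is of the same form. So the identity
\[
2\langle dF,dF'\rangle=\Delta(FF')-F\Delta F'-F'\Delta F
\]
shows that inner products of gradients converge in $L^2$ as well. We apply this to $\varphi$, and to $f$ multiplied by a cut-off function equal to $1$ on $\bD_2$. The right-hand side of \eqref{weak} converges to the left-hand side of \eqref{BE} for the rescaled space $(X,s^{-1}d)$, which satisfies $\BE(s^2\kappa)$. As $\kappa\ge\bar\kappa-|\kappa-\bar\kappa|$, we obtain \eqref{limit}.

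We now bound the errors. By H\"older's inequality, $\|V_\kappa\|_{L^p}\le C\delta$ and $V_\kappa\le C\delta s^{-2}$. Then \eqref{sob} gives $\fb(V_\kappa)\le C\delta$.

By \eqref{small}, \eqref{good} and \eqref{thetaZ}, we have $\int_{B(z,r)}V_*\le C_Zr^{n-2+\beta}$ for all balls, and
\[
\sup_{\Omega_0}\omega(\cdot,s)=o(1),\qquad\int_{\Omega_0}s^{-2}\omega(\cdot,s)\di\vol_g\le C_Z .
\]
Fix a small $\sigma$. Cover $\Omega_0$ by balls of radius $s/\sigma$ whose centres lie in $\Omega_0$ and are $s/\sigma$-separated. For $s$ small, Lemma \ref{lem:flat} applies to each of them. Summing and using \eqref{thetaZ}, we get
\[
\int_{\Omega_0}s^{-2}\omega'(\cdot,s)\di\vol_g\le C_Z\sigma^2+C_Z\,C(\sigma)s^\beta .
\]
As $\sigma$ is arbitrary, this integral is $o(1)$. The Cauchy--Schwarz inequality now gives $\int V_*=o(1)$. Hence $\fb(V_*)=o(1)$ by Lemma \ref{lem:schur}.

\medskip
\textbf{Step 5.} We estimate the curvature outside $\Omega_0$.

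Let $x\in A_j$ with $0\le j<J$. Lemma \ref{lem:compare}, with $\tau=1$ and $\tau=1/L$, shows that the $2$-jets of $\tilde G$ and $G^{x,r_j}$ at $x$ differ by at most $C\theta$ in the picture at $(x,r_j)$. By Proposition \ref{prop:curv} and \eqref{nuj},
\[
\Ric_{\tg}(x)\ge-CV_j(x),\qquad V_j(x):=r_j^{-n}\nu_j(B(x,100r_j))\,\mathbf 1_{A_j}(x)\le C\delta r_j^{-2}.
\]
We claim that
\begin{equation}\label{layers}
\fb\Big(\sum_{j<J}V_j\Big)\le C\delta+o(1).
\end{equation}
Set $W=\sum_{j<J}2^jV_j$. By Lemma \ref{lem:schur}, it suffices to show that $\cR W(x)\le(C\delta+o(1))2^l$ for $x\in A_l$ and $l<J$. Fubini's theorem gives $\int_EV_i\le C\nu_i(\Sigma_i\cap N(E,100r_i))$. Then \eqref{decay} yields, for every $j\ge0$,
\begin{equation}\label{tail}
\int_E\sum_{j\le i<J}2^iV_i\di\vol_g\le C2^j\,\nu_j\big(\Sigma_j\cap N(E,200r_j)\big).
\end{equation}
We split the integral in \eqref{green} into three ranges of $r$.

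If $r\le r_{l+1}$, then $B(x,r)\subset\Omega_{l+2}\setminus\Omega_{l-1}$ by \eqref{nested}. There $W\le C\delta2^lr_l^{-2}$, so this range contributes at most $C\delta2^l$.

If $r_{j+1}\le r\le r_j$ with $0\le j\le l$, then $B(x,r)$ does not meet $\Omega_{j-1}$. We apply \eqref{tail} at the level $\max\{j-1,0\}$, and then \eqref{nuj}. This gives $\int_{B(x,r)}W\le C\delta2^jr_j^{n-2}$. These ranges contribute at most $C\delta\sum_{j\le l}2^j\le C\delta2^l$.

If $r\ge s$, then \eqref{tail} with $j=0$ and \eqref{good} give
\[
\int_{B(x,r)}W\di\vol_g\le C_Z\min\{r^{n-2+\beta},\nu_0(\Sigma_0)\}.
\]
By \eqref{top}, this range contributes $o(1)$. It is the only range in which several charts are involved. This proves \eqref{layers}.

On $A_J$ the curvature is bounded independently of $J$, and $\vol_g(A_J)\le4^{-J}\nu_0(\Sigma_0)$ by \eqref{decay}. So the error on $A_J$ has $\fb=o(1)$. Outside $\Omega_{J+1}$ we have $\Ric_{\tg}\ge-\Ric_-$. By \eqref{Z}, the function $(1+\Ric_-)\mathbf 1_{M\setminus\Omega_0}$ has integral at most $\delta+o(1)$, and it satisfies \eqref{morrey}. Lemma \ref{lem:schur} applies to it.

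Let $V$ be the smallest non-negative function with $\Ric_{\tg}\ge\kappa_\ell-V$. Recall that $\kappa_\ell\le C$. Steps 4 and 5 show that, for $s$ small and $\ell,J$ large,
\begin{equation}\label{formg}
\fb(V)\le\gamma(\delta),\qquad V(x)\le C\delta\,r(x)^{-2}\quad\text{on }\Omega_{J+1},
\end{equation}
where $\gamma(\delta)\to0$ as $\delta\to0$.

\medskip
\textbf{Step 6.} We transfer functions from $\tg$ to $g$.

This is needed because the two metrics are not uniformly bi-Lipschitz equivalent. Given $f$, let $f^{z,r}$ be the convolution $\varphi*f$ in the picture at $(z,r)$. Imitating Step 3, set
\[
f_j=\sum_z\psi_{j,z}f^{z,r_j},\qquad f_{J+1}=f,\qquad f'=f+\sum_{j=0}^J\chi_j(f_j-f_{j+1}).
\]
The map $f\mapsto f'$ is linear and preserves constants, and $f'=f$ outside $\Omega_{J+1}$.

Cover each $A_j$, $0\le j\le J$, by balls $B_x=B(x,r_{j+1})$ with $r_{j+1}$-separated centres in $A_j$. Cover $\Omega_0$ in the same way, with $j=0$. Let $Q_x$ be the ball $\bD_{10}$ of the picture at $(x,r_j)$ if $d(x,\Omega_j)\le9r_j$, and that of the picture at $(x,r_{j+1})$ otherwise. By \eqref{nested}, the sets $Q_x$ have bounded overlap, and $f'|_{B_x}$ depends only on $f|_{Q_x}$. By Step 3, $\tg$ is uniformly equivalent on $Q_x$ to the Euclidean metric of the picture.

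On $B_x$, the function $f'$ is a combination of convolutions at scales comparable to $r_j$. Its Euclidean gradient is thus bounded by a constant times the Euclidean mean of $|\partial f|$ on $Q_x$. Since $|dy|\le3$, the same bound holds for its $g$-gradient in the picture. The only exception is in the last two layers, where $f$ itself enters the formula; but there $g$ is also uniformly Euclidean. We apply the Euclidean Poincar\'e and Sobolev inequalities on each $Q_x$ and sum. This gives
\begin{gather}
\|f'\|_{L^2(g)}\le C\|f\|_{L^2(\tg)},\qquad\|df'\|_{L^2(g)}\le C\|df\|_{L^2(\tg)},\label{T1}\\
\int_{\Omega_{J+1}}\frac{|f-f'|^2}{r(x)^2}\di\vol_{\tg}+\|f-f'\|^2_{L^{2+4/n}(\tg)}\le C\|df\|^2_{L^2(\tg)} .\label{T2}
\end{gather}

We also need a sharp form of \eqref{T1}. Let $E=(|df|_{\tg}-1)_+$ and $x\in\Omega_0$. In the picture at $(x,s)$, the kernels defining $f'$ near $x$ have integral $1$ and are $C\delta$-close to $\varphi$, by \eqref{kernel}. With \eqref{euclid}, this gives
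\[
|df'|_g(x)\le\big(1+|h(x)|\big)\Big(1+C\delta+C\fint_{\bD_{10}}E\di y\Big).
\]
Here $h(x)$ is taken in the picture at $(x,s)$. Its $L^2$ norm over $\Omega_0$ is at most $C\delta$, by \eqref{chart} and \eqref{slow}. The sets $Q_x$ attached to the layers $A_j$ lie in $\Sigma_0$. Hence
\begin{equation}\label{T3}
\big\|(|df'|_g-1)_+\big\|^2_{L^2(g)}\le C\big(\delta^2+\vol_g(\Sigma_0)+\|E\|^2_{L^2(\tg)}\big).
\end{equation}

\medskip
\textbf{Step 7.} We conclude.

Let $\delta\to0$. For each $\delta$, choose the other parameters so that every quantity $o(1)$ above is at most $\delta$. This defines the subsequence and the metrics.

Write $f=(f-f')+f'$ and use $\vol_{\tg}\le C\vol_g$. Then \eqref{formg}, \eqref{T1} and \eqref{T2} give
\[
\int Vf^2\di\vol_{\tg}\le C(\delta+\gamma(\delta))\|f\|^2_{H^1(\tg)} .
\]
The function $V$ is continuous, and we take $V_\ell$ smooth with $V\le V_\ell\le V+\delta$. The same decomposition and \eqref{sob} give (b).

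Let $t(x)=r(x)/L$ on $\Omega_J$ and $t(x)=r_{J+1}$ elsewhere. By \eqref{chart} and Step 3, any path from $x$ to $\partial B(x,t(x))$ has $\tg$-length at least $(1-C\delta)t(x)$. Cutting a path at successive exit points gives $d_g\le(1+C\delta)d_{\tg}+s$. By \eqref{chart} and \eqref{euclid}, the total variation of $\vol_{\tg}-\vol_g$ on $\Omega_0$ is at most $C\delta$. On the complement it is at most $C\vol_g(\Sigma_0)$. This proves (c).

In the $L^p$ case, the functions $\bar\kappa$ converge to $\kappa$ in $L^p$. If $\ell$ is taken large enough for each $\delta$, the functions $|\kappa_\ell|^p$ are uniformly integrable for $\vol_{g_\ell}$, and their integrals tend to $\|\kappa\|_{L^p}^p$. By (c) and $\vol_{\tg}\le C\vol_g$, the same holds for $\vol_{\tg_\ell}$. This completes (a).

Finally, let $f_\ell$ be as in (d). By \eqref{T2}, $f_\ell-f_\ell'\to0$ in $L^2(\tg_\ell)$. By \eqref{T3}, $(|df_\ell'|_g^2-1)_+\to0$ in $L^1(g_\ell)$. Let $F_\ell=P_{t_\ell}f_\ell'$, where $t_\ell\to0$ slowly enough. By \eqref{grad} and the heat kernel upper bound, $F_\ell$ is $(1+o(1))$-Lipschitz. Moreover $\|F_\ell-f_\ell'\|_{L^2(g)}\le\sqrt{t_\ell}\,\|df_\ell'\|_{L^2(g)}\to0$. This proves (d).
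\end{proof}

\section{Proof of Theorem \ref{thA}}\label{sec:A}

\subsection{Time change}
We use the following formula of \cite{Sturm2}, in the manner of \cite{CMT3}. Let $(M,g,\meas)$ be a smooth weighted manifold with weighted Laplacian $\Delta$. Assume that $\Ric_N\ge k$ for a function $k$, where $N\ge n$ and $N=n$ is the unweighted case. If $N'>N$ and $w$ is smooth, then $(M,e^{2w}g,e^{2w}\meas)$ satisfies
\begin{equation}\label{sturm}
\Ric_{N'}\ge e^{-2w}\big(k-\Delta w-c\,|dw|^2\big)\qquad\text{for }c\ge\frac{(N-2)(N'-2)}{N'-N}.
\end{equation}
The Dirichlet energy is unchanged.

\begin{prop}\label{prop:time}
In the situation of Theorem \ref{th:smooth}, fix $q\in(0,1)$. For $\ell$ large, there are smooth functions $w_\ell\ge0$ such that the weighted manifolds
\[
(M_\ell,\hat g_\ell,\hat\meas_\ell)=(M_\ell,e^{2w_\ell}\tg_\ell,e^{2w_\ell}\vol_{\tg_\ell})
\]
satisfy $\Ric_{n+q}\ge e^{-2w_\ell}(\kappa_\ell-q)$ and converge to $(X,d,\cH^n)$. They satisfy a uniform Sobolev inequality with an exponent larger than $2$, and $w_\ell\to0$ in measure.
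\end{prop}

\begin{proof}
Fix $c\ge n+2$ admissible in \eqref{sturm} for $N=n$ and $N'=n+q$. By (a), for $\ell$ large the quadratic form of $-\Delta_{\tg_\ell}+q-cV_\ell$ is at least $\frac q2\|\cdot\|^2_{H^1}$. So there is a smooth solution $U$ of
\begin{equation}\label{U}
(-\Delta_{\tg_\ell}+q-cV_\ell)(U-1)=cV_\ell .
\end{equation}
Testing against the negative part of $U-1$ gives $U\ge1$. Testing against $U-1$ gives $\|U-1\|_{H^1}\le Cc\eta_\ell/q\to0$. Set $w_\ell=c^{-1}\log U$. Then
\[
-\Delta w_\ell-c|dw_\ell|^2=-\frac{\Delta U}{cU}=V_\ell-\frac qc\Big(1-\frac1U\Big)\ge V_\ell-q,
\]
and \eqref{sturm} gives the curvature bound.

Since $1\le e^{2w_\ell}\le U$, property (c) shows that $\hat\meas_\ell-\vol_{g_\ell}\to0$ in total variation. The functions $e^{2w_\ell}=U^{2/c}$ are bounded in $L^c(\tg_\ell)$. By (b) and H\"older's inequality, a uniform Sobolev inequality holds with the exponent $(2+\frac4n)(1-\frac1c)>2$. It follows in the usual way (see \cite[Lemma 2.2]{Hebey}) that, for each $t>0$, the $\hat g_\ell$-balls of radius $t$ have $\hat\meas_\ell$-measure bounded below independently of $\ell$.

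It remains to compare distances. By (c) and $w_\ell\ge0$, we have $d_{g_\ell}\le(1+\eta_\ell)d_{\hat g_\ell}+\eta_\ell$. Conversely, take points $x_\ell,z_\ell\in M_\ell$ and set $f_\ell=\min\{d_{\hat g_\ell}(x_\ell,\cdot),D+1\}$. Then $|df_\ell|_{\tg_\ell}\le e^{w_\ell}\le U$, so (d) provides functions $F_\ell$. Fix $t>0$. For $\ell$ large, the lower bound on the measure of balls gives points $x'_\ell$ and $z'_\ell$, at $\hat g_\ell$-distance less than $t$ from $x_\ell$ and $z_\ell$, at which $|f_\ell-F_\ell|\le t$. Hence
\[
f_\ell(z_\ell)\le F_\ell(z_\ell')-F_\ell(x_\ell')+4t\le d_{g_\ell}(x_\ell,z_\ell)+6t+o(1).
\]
As $t$ is arbitrary and $d_{g_\ell}\le D$, we conclude that $d_{\hat g_\ell}-d_{g_\ell}\to0$ uniformly.
\end{proof}

\subsection{Removing the weight}
The following construction is due to J.~Lott \cite{Lott}. Let $(M,g,e^{-\Phi}\vol_g)$ be a closed weighted $n$-manifold. For $\tau>0$, consider on $M\times\bS^2$ the metric
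\begin{equation}\label{warp}
g+\tau^2e^{-\Phi}g_{\bS^2}.
\end{equation}
Its Ricci tensor has no mixed terms. It equals $\Ric_{n+2}$ in the directions of $M$, and it tends uniformly to $+\infty$ in the directions of $\bS^2$ as $\tau\to0$. After normalisation of the volume, these metrics converge to $(M,d_g,e^{-\Phi}\vol_g)$. Note also that $\Ric_{n+2}\ge\Ric_{n+q}$ for $q\le2$.

\subsection{Proof of Theorem \ref{thA} and of its corollary}

\begin{proof}[Proof of Theorem \ref{thA}]
The metrics \eqref{warp} show that (ii) implies (iii). The stability of the $\CD$ condition \cite{LV,Sturm1} shows that (iii) implies (i).

Assume (i). The Cheeger energy of $X$ is quadratic, so $X$ is an $\RCD(K,\infty)$ space and satisfies $\BE(K)$ \cite{AGMR,AGS}. Fix $q\in(0,1)$ and apply Proposition \ref{prop:time} with $\kappa_\ell=K$. If $K\le q$, then $w_\ell\ge0$ gives $\Ric_{n+q}\ge K-q$.

If $K>q$, we have $\Ric_{n+q}\ge K-q-\hat V_\ell$, where $\hat V_\ell=(K-q)(1-e^{-2w_\ell})$. These functions are non-negative and uniformly bounded, and they tend to zero in measure. By the uniform Sobolev inequality, they satisfy the integral inequality of (a) on $(M_\ell,\hat g_\ell,\hat\meas_\ell)$, with constants tending to zero. We solve \eqref{U} once more on this weighted manifold, with $\hat V_\ell$ in place of $V_\ell$ and with $c$ admissible for $N=n+q$ and $N'=n+2q$. The potential is now uniformly bounded, so Moser iteration shows that the solution tends to $1$ uniformly. The second time change therefore does not affect the limit. By \eqref{sturm}, it gives $\Ric_{n+2q}\ge K-3q$ for $\ell$ large.

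This argument applies to any subsequence of $(M_\ell,g_\ell)$. Hence, for each $q$ and all large $\ell$, the manifold $M_\ell$ carries a weighted structure with $\Ric_{n+2q}\ge K-3q$ which is $q$-close to $(X,d,\cH^n)$. Letting $q\to0$ slowly gives (ii).
\end{proof}

\begin{proof}[Proof of the corollary]
The claim on $M_\ell\times\bS^2$ is contained in (iii). By (ii), for $\ell$ large, $M_\ell$ has a weighted structure with $\Ric_{n+q}>0$ and $q\le1$. With $F=e^{-\Phi/q}$, this reads $\Ric-qF^{-1}\Hess F>0$. Taking the trace gives $(-q\Delta+\mathrm{Scal})F>0$, so the operator $-q\Delta+\mathrm{Scal}$ is positive. For $n\ge3$, the conformal Laplacian is then positive, and some conformal metric has positive scalar curvature. For $n=2$, testing against the constant function shows that the Euler characteristic is positive.
\end{proof}

\section{Proof of Theorem \ref{thB}}\label{sec:B}

\begin{proof}
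Fix $q\in(0,1)$ and apply Proposition \ref{prop:time}. Form the metrics \eqref{warp} over $(M_\ell,\hat g_\ell,\hat\meas_\ell)$, with $\tau=\tau_\ell$ small enough. They converge to $(X,d,\cH^n)$ and satisfy $\Ric_-\le e^{-2w_\ell}(|\kappa_\ell|+q)$. Since $p\ge1$ and $w_\ell\ge0$,
\[
\fint_{M_\ell\times\bS^2}\Ric_-^p\le\frac1{\hat\meas_\ell(M_\ell)}\int_{M_\ell}(|\kappa_\ell|+q)^p\di\vol_{\tg_\ell}.
\]
Both $\hat\meas_\ell(M_\ell)$ and $\vol_{\tg_\ell}(M_\ell)$ tend to $\cH^n(X)$. By (a) and Minkowski's inequality,
\[
\limsup_{\ell\to\infty}\Big(\fint_{M_\ell\times\bS^2}\Ric_-^p\Big)^{1/p}\le\Big(\fint_X|\kappa|^p\di\cH^n\Big)^{1/p}+q .
\]
As in the proof of Theorem \ref{thA}, the argument applies to any subsequence, and we conclude by letting $q\to0$ slowly.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGMR} L.~Ambrosio, N.~Gigli, A.~Mondino, T.~Rajala, \emph{Riemannian Ricci curvature lower bounds in metric measure spaces with $\sigma$-finite measure}, Trans. Amer. Math. Soc. 367 (2015).

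\bibitem{AGS} L.~Ambrosio, N.~Gigli, G.~Savar\'e, \emph{Bakry--\'Emery curvature-dimension condition and Riemannian Ricci curvature bounds}, Ann. Probab. 43 (2015).

\bibitem{BG} C.~Brena, L.~Gennaioli, \emph{Improvement of the dimension bound for unweighted RCD spaces}, arXiv:2608.30684.

\bibitem{Carron} G.~Carron, \emph{Geometric inequalities for manifolds with Ricci curvature in the Kato class}, Ann. Inst. Fourier 69 (2019).

\bibitem{CMT1} G.~Carron, I.~Mondello, D.~Tewodrose, \emph{Limits of manifolds with a Kato bound on the Ricci curvature}, Geom. Topol. 28 (2024), 2635--2745.

\bibitem{CMT2} G.~Carron, I.~Mondello, D.~Tewodrose, \emph{Limits of manifolds with a Kato bound on the Ricci curvature. II}, Ann. Fenn. Math. 50 (2025), 623--663. Numbering as in arXiv:2205.01956.

\bibitem{CMT3} G.~Carron, I.~Mondello, D.~Tewodrose, \emph{Kato meets Bakry--\'Emery}, arXiv:2305.07428.

\bibitem{CMT4} G.~Carron, I.~Mondello, D.~Tewodrose, \emph{Strong Kato limits can be branching}, arXiv:2411.18097.

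\bibitem{CJN} J.~Cheeger, W.~Jiang, A.~Naber, \emph{Rectifiability of singular sets of noncollapsed limit spaces with Ricci curvature bounded below}, Ann. of Math. 193 (2021).

\bibitem{DM} G.~David, P.~Mattila, \emph{Removable sets for Lipschitz harmonic functions in the plane}, Rev. Mat. Iberoamericana 16 (2000).

\bibitem{DL} R.~J.~DiPerna, P.-L.~Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. 98 (1989).

\bibitem{Guneysu} B.~G\"uneysu, \emph{Covariant Schr\"odinger semigroups on Riemannian manifolds}, Birkh\"auser, 2017.

\bibitem{Hebey} E.~Hebey, \emph{Nonlinear analysis on manifolds: Sobolev spaces and inequalities}, Courant Lecture Notes 5, 1999.

\bibitem{KOV} M.~Kunzinger, M.~Oberguggenberger, J.~A.~Vickers, \emph{Synthetic versus distributional lower Ricci curvature bounds}, arXiv:2207.03715.

\bibitem{Lott} J.~Lott, \emph{Some geometric properties of the Bakry--\'Emery--Ricci tensor}, Comment. Math. Helv. 78 (2003).

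\bibitem{LV} J.~Lott, C.~Villani, \emph{Ricci curvature for metric-measure spaces via optimal transport}, Ann. of Math. 169 (2009).

\bibitem{Miao} P.~Miao, \emph{Positive mass theorem on manifolds admitting corners along a hypersurface}, Adv. Theor. Math. Phys. 6 (2002).

\bibitem{MR} A.~Mondino, V.~Ryborz, \emph{On the equivalence of distributional and synthetic Ricci curvature lower bounds}, arXiv:2402.06486.

\bibitem{Simon} M.~Simon, \emph{Ricci flow of non-collapsed three manifolds whose Ricci curvature is bounded from below}, J. Reine Angew. Math. 662 (2012).

\bibitem{Sturm1} K.-T.~Sturm, \emph{On the geometry of metric measure spaces. I}, Acta Math. 196 (2006).

\bibitem{Sturm2} K.-T.~Sturm, \emph{Ricci tensor for diffusion operators and curvature-dimension inequalities under conformal transformations and time changes}, J. Funct. Anal. 275 (2018).

\end{thebibliography}
\end{document}
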